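\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\spn}{\operatorname{span}}

\subjclass[2020]{Primary 46B03, 46B20; Secondary 52A07}
\keywords{Renorming, LUR point, ALUR norm, G\^ateaux norm, octahedral norm}
\title[Rotund G\^ateaux smooth norms with few LUR points]{Rotund G\^ateaux smooth norms with few locally uniformly rotund points}
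\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every infinite-dimensional separable Banach space $X$ has a G\^ateaux smooth, almost locally uniformly rotund renorming whose non-LUR points are dense in the unit sphere. If $X^*$ contains $\ell_1$, there is a G\^ateaux smooth, average locally uniformly rotund renorming with no LUR point at all. On a reflexive space, in contrast, every rotund G\^ateaux smooth norm has LUR points, and neither hypothesis on the norm can be omitted. This answers both forms of a question of T.~Russo.
\end{abstract}

\maketitle

\section{Introduction}

A basic task of renorming theory is to separate the various notions of rotundity, preferably by smooth norms; see \cite{DGZ,GMZ}. Answering a question from \cite{GMZ}, De~Bernardi and Somaglia \cite[Theorem~A]{DS} constructed on every infinite-dimensional separable Banach space a G\^ateaux smooth norm that is average locally uniformly rotund (ALUR), hence rotund, but not locally uniformly rotund (LUR). De~Bernardi, Preti and Somaglia \cite{DPS} then obtained rotund G\^ateaux smooth norms that are not even midpoint locally uniformly rotund (MLUR). Draga and Kania \cite{DK} showed that such a norm can be chosen weakly LUR exactly when the space fails the Schur property. These results do not control the size of the set on which local uniform rotundity fails. The following question of T.~Russo is recorded in \cite[Section~3]{DPS}.

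\begin{problem}\label{p:Russo}
Does every infinite-dimensional separable Banach space have an equivalent rotund norm without LUR points? Can such a norm be G\^ateaux smooth as well?
\end{problem}

Partial answers are collected in \cite{DPS}. The first question has a positive answer for spaces containing $c_0$, by a theorem of Morris \cite{Mo}. The second has a positive answer for polyhedral spaces and, by a modification of the octahedral norm of Cobollo and H\'ajek \cite{CH}, for $\ell_1$. For a general separable space, \cite{DPS} gives a rotund norm, not claimed to be smooth, whose MLUR points form a porous set.

Our first two results strengthen \cite[Theorem~A]{DS}. Recall that almost LUR is a stronger property than ALUR.

\begin{mainth}\label{th:A}
Every infinite-dimensional separable Banach space admits an equivalent G\^ateaux smooth, almost LUR norm whose non-LUR points are dense in the unit sphere.
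\end{mainth}

\begin{mainth}\label{th:B}
Let $X$ be a separable Banach space such that $X^*$ contains an isomorphic copy of $\ell_1$; this holds, for instance, if $X$ contains $c_0$ or $\ell_1$. Then $X$ admits an equivalent G\^ateaux smooth ALUR norm without LUR points.
\end{mainth}

One would like to have the conclusion of Theorem~\ref{th:B} in every separable space. It turns out to fail in every reflexive space, even if ALUR is weakened to rotund.

\begin{mainth}\label{th:C}
Let $X$ be a reflexive Banach space whose norm is rotund and G\^ateaux smooth. Then the LUR points contain a dense $G_\delta$ subset of the set of strongly exposed points of $B_X$. In particular, $B_X$ is the closed convex hull of its LUR points. If the norm is ALUR, the LUR points are residual in $S_X$.
\end{mainth}

\begin{mainth}\label{th:D}
Every infinite-dimensional separable Banach space admits an equivalent rotund norm without LUR points. It also admits an equivalent G\^ateaux smooth norm without LUR points.
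\end{mainth}

Thus the answer to the first question in Problem~\ref{p:Russo} is yes, and the answer to the second is no. Theorem~\ref{th:A} is optimal in the sense of category: if $X^*$ is separable, the non-LUR points of any almost LUR norm form a meagre set (Lemma~\ref{l:LUR}). Among separable Banach lattices, Theorems~\ref{th:B} and~\ref{th:C} characterize reflexivity. We do not settle the case of non-reflexive spaces whose duals do not contain $\ell_1$.

The paper is organized as follows. Section~\ref{sec:prel} fixes the notation and contains three elementary lemmas. The four theorems are proved in Section~\ref{sec:main}. Our main tool is an operation that makes a norm rotund and G\^ateaux smooth while keeping certain asymptotically flat segments on its sphere. It merges two classical devices that also appear in \cite{DS}: adding a compact Hilbertian seminorm, and smoothing by a compact ellipsoid (cf.\ \cite{Klee}). The norms to which we apply it are in the spirit of Partington's renorming \cite{Pa}. In Section~\ref{sec:cons} we treat nonseparable spaces and lattices. There we also remove, for separable spaces, the complementation hypothesis from the main theorem of \cite{CH}.

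\section{Notations and preliminaries}\label{sec:prel}

All Banach spaces are real and infinite-dimensional; $B_X$ and $S_X$ are the closed unit ball and the unit sphere of $X$. If $p$ is an equivalent norm on $X$, then $p^*$ is its dual norm and $D_p$ is the dual unit ball. The bidual norm is again denoted by $p$. For $x\in X$ we put
\[
\partial p(x)=\{\beta\in D_p:\ \beta(x)=p(x)\}.
\]

\begin{definition}
A point $x\in S_X$ is:
\begin{itemize}
\item an \emph{LUR point} if $x_n\to x$ whenever $x_n\in B_X$ and $\|x+x_n\|\to2$;
\item an \emph{almost LUR point} if $x_n\to x$ whenever $x_n\in S_X$, $x_m^*\in S_{X^*}$ and $\lim_m\lim_n x_m^*\big((x_n+x)/2\big)=1$;
\item \emph{strongly exposed} by $f\in S_{X^*}$ if $f(x)=1$, and $x_n\to x$ whenever $x_n\in B_X$ and $f(x_n)\to1$;
\item a \emph{denting point} if it lies in slices of $B_X$ of arbitrarily small diameter.
\end{itemize}
The norm is \emph{LUR}, \emph{almost LUR} or \emph{ALUR} if all points of $S_X$ are LUR, almost LUR or denting, respectively. It has the \emph{Kadec property} if the weak and norm topologies agree on $S_X$.
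\end{definition}

An almost LUR point is strongly exposed by each of its supporting functionals; the converse may fail in non-reflexive spaces \cite{DS2}. LUR norms have the Kadec property, and every separable space has an equivalent LUR norm \cite{DGZ}. We use the \v Smulyan Lemma in the following form. The norm is G\^ateaux (Fr\'echet) smooth at $x\in S_X$ if and only if all sequences $g_n\in B_{X^*}$ with $g_n(x)\to1$ converge weak$^*$ (in norm) to one and the same functional. We also need the following known results.

\begin{theorem}\label{th:known}
Let $X$ be a Banach space.
\begin{enumerate}
\item \cite{Tr,LLT} A norm on $X$ is ALUR if and only if it is rotund and has the Kadec property.
\item \cite[Chapter~3]{Bo} If $X$ is reflexive, then $B_X$ is the closed convex hull of its strongly exposed points, and the strongly exposing functionals are dense in $S_{X^*}$. Moreover, every nonempty bounded subset of $X^*$ has nonempty relatively weakly open subsets of arbitrarily small diameter.
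\item \cite{JR}, \cite[Proposition~2.e.9]{LT1} If $X$ is separable and $X^*$ contains $\ell_1$, then $c_0$ is a quotient of $X$.
\end{enumerate}
\end{theorem}

The next lemma is known; for (ii) compare \cite[Corollary~8]{BHLT}.

\begin{lemma}\label{l:LUR}
Let $x\in S_X$.
\begin{enumerate}
\item If $x$ is strongly exposed and the norm is Fr\'echet smooth at $x$, then $x$ is an LUR point. Hence, if $X^*$ is separable, the LUR points of an almost LUR norm are residual in $S_X$.
\item Suppose that the norm has the Kadec property and that $x$ is the only $z\in B_{X^{**}}$ with $\|x+z\|=2$. Then $x$ is an almost LUR point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f$ support $B_X$ at $x$, let $x_n\in B_X$ satisfy $\|x+x_n\|\to2$, and let $g_n\in S_{X^*}$ norm $x+x_n$. Then $g_n(x)\to1$, so $g_n\to f$ in norm. Thus $f(x_n)\to1$ and $x_n\to x$. If $X^*$ is separable, the points of Fr\'echet smoothness are residual.

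(ii) For sequences as in the definition, each weak$^*$ cluster point $z$ of $\{x_n\}_n$ in $X^{**}$ satisfies $\|x+z\|=2$. So $x_n\to x$ weakly, hence in norm.
\end{proof}

\begin{lemma}\label{l:notLUR}
Let $T\colon X\to\ell_2$ be an injective bounded operator and let $x\neq0$. Let $\{u_n\}_n\subset X$ be bounded and satisfy $\liminf_n\|u_n\|>0$, $Tu_n\to0$ and
\[
\|x\|+\|x+u_n\|-\|2x+u_n\|\to0 .
\]
Then $x/\|x\|$ is not an LUR point.
\end{lemma}

\begin{proof}
Since $T(x+u_n)\to Tx\neq0$, we have $\liminf_n\|x+u_n\|>0$. Put $y_n=(x+u_n)/\|x+u_n\|$ and let $g_n\in S_{X^*}$ norm $2x+u_n$. Then $g_n(x/\|x\|)\to1$ and $g_n(y_n)\to1$. If $x/\|x\|$ were an LUR point, $\{y_n\}_n$ would converge. A subsequence of $\{u_n\}_n$ would then converge to a nonzero element of $\ker T$.
\end{proof}

\begin{lemma}\label{l:average}
Let $q$ be an equivalent LUR norm on $X$ and let $M\geq1$. Let $p_k$ $(k\geq1)$ be norms such that $q\leq p_k\leq Mq$ and $p_k\to q$ pointwise. Put $p=\sum_{k\geq1}2^{-k}p_k$. Then:
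\begin{enumerate}
\item $p$ has the Kadec property;
\item $p=\sum_k2^{-k}p_k$ on $X^{**}$, and $\partial p(x)=\sum_k2^{-k}\partial p_k(x)$ for $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x_\alpha\to x$ weakly, with $p(x_\alpha)=p(x)=1$. Both $p_k$ and $p-2^{-k}p_k$ are weakly lower semicontinuous, so $p_k(x_\alpha)\to p_k(x)$. Hence $\limsup_\alpha q(x_\alpha)\leq\inf_kp_k(x)=q(x)$, and the Kadec property of $q$ gives $x_\alpha\to x$ in norm.

(ii) The set $\sum_k2^{-k}D_{p_k}$ is convex and weak$^*$ compact, and its support function on $X$ is $p$. So it equals $D_p$, and both assertions follow.
\end{proof}

\section{Main results}\label{sec:main}

The space $X$ is separable throughout this section, except in Subsection~\ref{ss:reflexive}.

\subsection{A smoothing operation}\label{ss:smooth}

Fix an equivalent norm $p$ on $X$ and an injective compact operator $T\colon X\to\ell_2$. Write $D=D_p$, and $\rho(z)=\|T^{**}z\|_2$ for $z\in X^{**}$. Choose a sequence $\{a_i\}_i\subset X$ with dense linear span such that $\sum_ip(a_i)^2\leq1/2$ and $\sum_ip(a_i)\rho(a_i)\leq1/4$. For $\beta\in X^*$ put
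\[
Q(\beta)=\sum_i\beta(a_i)^2,\qquad v(\beta)=2\sum_i\beta(a_i)a_i\in X .
\]
On $D$ we have $Q\leq1/2$ and $\rho\circ v\leq1/2$. Both $Q$ and $v$ are weak$^*$-to-norm continuous on $D$, so $v(D)$ is compact. If $\beta_n,\beta\in D$ and $Q(\beta_n-\beta)\to0$, then $\beta_n\to\beta$ weak$^*$. Moreover,
\begin{equation}\label{eq:Q}
Q(\beta+\delta)=Q(\beta)+\delta(v(\beta))+Q(\delta)\qquad(\beta,\delta\in X^*).
\end{equation}
For $z\in X^{**}$ and $\beta\in D$ define
\begin{align*}
L(z,\beta)&=z(\beta)+(1-Q(\beta))\rho(z),\\
U(z,\beta)&=p\big(z-\rho(z)v(\beta)\big)+(1+Q(\beta))\rho(z).
\end{align*}
Our new norm is
\begin{equation}\label{eq:norm}
|x|=\max_{\beta\in D}L(x,\beta)\qquad(x\in X).
\end{equation}
It is a norm because each $L(\cdot,\beta)$ is sublinear, $D$ is symmetric and $Q$ is even. It is equivalent to $p$ because $p\leq|\cdot|\leq p+\rho$. It is the support function of the convex weak$^*$ compact set
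\[
\{\beta+T^*a:\ \beta\in D,\ \|a\|_2\leq1-Q(\beta)\},
\]
which is therefore its dual ball. Consequently $|z|=\sup_{\beta\in D}L(z,\beta)$ for all $z\in X^{**}$.

\begin{lemma}\label{l:minmax}
Let $z\in X^{**}$, $\beta,\gamma\in D$, $t\in(0,1]$ and $w=z-\rho(z)v(\gamma)$. Then
\begin{align}
U(z,\gamma)-L(z,\beta)&=p(w)-w(\beta)+\rho(z)Q(\beta-\gamma)\geq0,\label{eq:gap}\\
p(w)-w(\gamma)&\leq t^{-1}\big(|z|-L(z,\gamma)\big)+2t\rho(z).\label{eq:approx}
\end{align}
For $x\in X\setminus\{0\}$ there is exactly one $\beta_x\in D$ such that $\beta_x\in\partial p(x')$, where $x':=x-\rho(x)v(\beta_x)$. We have $x'\neq0$,
\[
|x|=L(x,\beta_x)=U(x,\beta_x)=\min_{\gamma\in D}U(x,\gamma),
\]
and
\begin{equation}\label{eq:strong}
|x|-L(x,\beta)=p(x')-\beta(x')+\rho(x)Q(\beta-\beta_x)\qquad(\beta\in D).
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:gap} follows from $Q(\beta-\gamma)=Q(\beta)+Q(\gamma)-\beta(v(\gamma))$. By \eqref{eq:Q},
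\[
|z|\geq L\big(z,\gamma+t(\beta-\gamma)\big)=L(z,\gamma)+t\,w(\beta-\gamma)-t^2\rho(z)Q(\beta-\gamma).
\]
Since $Q(\beta-\gamma)\leq2$, taking the supremum over $\beta\in D$ gives \eqref{eq:approx}.

Let $x\neq0$. If $\gamma$ attains the maximum in \eqref{eq:norm}, letting $t\to0$ in \eqref{eq:approx} shows that $\gamma\in\partial p(x-\rho(x)v(\gamma))$. Conversely, if $\gamma$ has the latter property, then $L(x,\gamma)=U(x,\gamma)=|x|$ by \eqref{eq:gap}. Now \eqref{eq:strong} is a case of \eqref{eq:gap}, and it shows that the maximizer is unique. Finally, $\rho(x')\geq\rho(x)/2>0$.
\end{proof}

We shall say that $p$ satisfies $(*)$ if the following holds: whenever $w\in X\setminus\{0\}$, $z\in X^{**}$ and $\lambda\geq0$,
\begin{equation}\tag{$*$}
T^{**}z=\lambda Tw\ \text{ and }\ p(w+z)=p(w)+p(z)\quad\Longrightarrow\quad z=\lambda w .
\end{equation}

\begin{proposition}\label{p:smooth}
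\leavevmode
\begin{enumerate}
\item The norm $|\cdot|$ is G\^ateaux smooth and rotund.
\item If $p$ has the Kadec property, then $|\cdot|$ is ALUR.
\item If $p$ has the Kadec property and satisfies $(*)$, then $|\cdot|$ is almost LUR.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $x\neq0$, $h\in X$ and $\beta_t=\beta_{x+th}$ for small $t>0$. The functions $L(\cdot,\beta)$ are uniformly Lipschitz, so $L(x,\beta_t)\to|x|$ as $t\to0$. By \eqref{eq:strong}, $\beta_t\to\beta_x$ weak$^*$. Now
\begin{align*}
|x+th|-|x|&\leq L(x+th,\beta_t)-L(x,\beta_t)\\
&=t\beta_t(h)+(1-Q(\beta_t))\big(\rho(x+th)-\rho(x)\big),
\end{align*}
and $\rho$ is differentiable at $x$. So the one-sided directional derivative of $|\cdot|$ at $x$, which is sublinear, is dominated by the linear functional $\beta_x+(1-Q(\beta_x))\rho'(x)$. It therefore equals this functional, and $|\cdot|$ is G\^ateaux smooth.

Let $|x|=1$, and let $z\in X^{**}$ satisfy $|z|\leq1$ and $|x+z|=2$. Choose $\beta_n\in D$ with $L(x+z,\beta_n)\to2$. As $Q\leq1/2$ on $D$,
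\[
L(x+z,\beta_n)\leq L(x,\beta_n)+L(z,\beta_n)-\tfrac12\big(\rho(x)+\rho(z)-\rho(x+z)\big).
\]
Hence $\rho(x+z)=\rho(x)+\rho(z)$, and
\begin{equation}\label{eq:bidual}
L(x,\beta_n)\to1,\quad L(z,\beta_n)\to1=|z|,\quad T^{**}z=\lambda Tx\ \text{ for some }\lambda\geq0 .
\end{equation}
If $z\in X$, injectivity of $T$ gives $z=\lambda x$, so $z=x$. Thus $|\cdot|$ is rotund.

(ii) Let $x_\alpha\to x$ weakly, with $|x_\alpha|=|x|=1$. It suffices to show that every subnet along which $\beta_{x_\alpha}$ has a weak$^*$ limit $\gamma$ converges to $x$ in norm. Since $T$ is compact, $\rho(x_\alpha)\to\rho(x)$. Along the subnet, $x_\alpha-x_\alpha'\to\rho(x)v(\gamma)$ in norm, so $x_\alpha'\to w:=x-\rho(x)v(\gamma)\neq0$ weakly. Also
\[
p(x_\alpha')=1-(1+Q(\beta_{x_\alpha}))\rho(x_\alpha)\to1-(1+Q(\gamma))\rho(x)\leq p(w),
\]
because $1=|x|\leq U(x,\gamma)$. The Kadec property of $p$ gives $x'_\alpha\to w$ in norm, hence $x_\alpha\to x$ in norm. So $|\cdot|$ has the Kadec property, and Theorem~\ref{th:known}(i) applies.

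(iii) Let $x$, $z$, $\beta_n$, $\lambda$ be as in \eqref{eq:bidual}. By \eqref{eq:strong}, $\beta_n(x')\to p(x')$ and $\beta_n\to\beta_x$ weak$^*$. Thus $z-\rho(z)v(\beta_n)$ converges in norm to $z':=z-\lambda\rho(x)v(\beta_x)$. Apply \eqref{eq:approx} with $\gamma=\beta_n$, and let $n\to\infty$ and then $t\to0$. This yields $z'(\beta_n)\to p(z')$. Therefore $p(x'+z')=p(x')+p(z')$, while $T^{**}z'=\lambda Tx'$. By $(*)$ we get $z'=\lambda x'$, so $z=\lambda x$ and hence $z=x$. We conclude by Lemma~\ref{l:LUR}(ii).
\end{proof}

The next definition isolates the kind of flatness of $p$ that passes to $|\cdot|$.

\begin{definition}\label{d:flat}
Let $w\in X\setminus\{0\}$ and $\beta\in\partial p(w)$. The pair $(w,\beta)$ is \emph{flat} if there are $c\in\R$ and a bounded sequence $\{u_n\}_n\subset X$, with $\liminf_np(u_n)>0$ and $Tu_n\to0$, such that
\begin{align*}
\limsup_np(w+u_n)&\leq p(w)+c,\\
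\liminf_np(y+u_n)&\geq\beta(y)+c\qquad(y\in X).
\end{align*}
\end{definition}

\begin{proposition}\label{p:transfer}
If $x\neq0$ and the pair $(x',\beta_x)$ is flat, then $x/|x|$ is not an LUR point of $|\cdot|$.
\end{proposition}

\begin{proof}
Let $c$ and $\{u_n\}_n$ witness flatness, and write $\beta=\beta_x$. Since $Tu_n\to0$,
\[
|x+u_n|\leq U(x+u_n,\beta)=p(x'+u_n)+(1+Q(\beta))\rho(x)+o(1)\leq|x|+c+o(1).
\]
After passing to a subsequence, $\beta_{2x+u_n}\to\gamma$ weak$^*$ for some $\gamma\in D$. With $w=x-\rho(x)v(\gamma)$ we obtain
\begin{align*}
|2x+u_n|&=U(2x+u_n,\beta_{2x+u_n})\\
&=p(2w+u_n)+2(1+Q(\gamma))\rho(x)+o(1)\\
&\geq2\beta(w)+c+2(1+Q(\gamma))\rho(x)+o(1)\\
&=2L(x,\beta)+2\rho(x)Q(\beta-\gamma)+c+o(1)\\
&\geq2|x|+c+o(1).
\end{align*}
So $|x|+|x+u_n|-|2x+u_n|\to0$, and Lemma~\ref{l:notLUR} applies.
\end{proof}

\subsection{A dense set of non-LUR points}\label{ss:dense}

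Let $q$ be an equivalent LUR norm on $X$ and let $(e_n,f_n)_{n\in\N}$ be a Markushevich basis with $q^*(f_n)=1$. Put $X_n=\spn\{e_1,\dots,e_n\}$ and $X_0=\bigcup_{n\geq1}X_n$.

We choose finite sets $F_n\subset D_q$, vectors $u_n$ and functionals $h_n$ by induction, starting from $F_0=\emptyset$. At step $n$ let $E_n=X_n+\spn\{u_1,\dots,u_{n-1}\}$. Take $F_n\supset F_{n-1}\cup\{f_n\}$ so large that
\[
s_n:=\max_{g\in F_n}|g|\geq(1-2^{-n})\,q\quad\text{on }E_n .
\]
Take $u_n$ with $q(u_n)=1$ that is annihilated by $F_n$ and by $h_1,\dots,h_{n-1}$. For $e\in E_n$ we have
\[
q(u_n-e)\geq\max\{s_n(e),1-q(e)\}\geq1/3 .
\]
So there is $h_n\in X^*$ vanishing on $E_n$, with $h_n(u_n)=1$ and $q^*(h_n)\leq3$. This completes the induction. Note that $h_m(u_n)=\delta_{m,n}$, and that $s_n\to q$ and $h_n\to0$ pointwise on $X$.

Enumerate $\bigcup_nF_n\cup\{h_n:n\in\N\}$ as $\{\phi_i\}_i$ and put $Tx=(2^{-i}\phi_i(x))_i$. Then $T\colon X\to\ell_2$ is compact and injective, and $Tu_n\to0$. For $n\geq k\geq1$ define
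\[
r_{k,n}(x)=s_n(x)+|h_n(x)|+\frac1n\max_{k\leq i\leq n}|f_i(x)|,
\]
and put
\[
p_k=\sup_{n\geq k}r_{k,n},\qquad p=\sum_{k\geq1}2^{-k}p_k .
\]
We have $r_{k,n}\leq5q$, and $r_{k,n}\to q$ pointwise as $n\to\infty$. Hence $q\leq p_k\leq5q$. Also $p_k(x)\leq(1+1/k)q(x)+\sup_{n\geq k}|h_n(x)|$, so $p_k\to q$ pointwise. Thus Lemma~\ref{l:average} applies.

For $y\in X_0\setminus\{0\}$ let $m(y)=\max\{i:f_i(y)\neq0\}$. The last term of $r_{k,n}$ is designed to outweigh the error $2^{-n}$ on $X_0$, an idea familiar from renormings of spaces of countable dimension (cf.\ \cite{Va}).

\begin{lemma}\label{l:pk}
Let $k\geq1$.
\begin{enumerate}
\item $p_k(u_n)\leq1+1/n$, and $\liminf_np_k(y+tu_n)\geq q(y)+t$ for all $y\in X$ and $t>0$.
\item If $p_k(x)>q(x)$, there are $t_0>0$ and $N\in\N$ such that $p_k(x+tu_n)=p_k(x)$ for $|t|\leq t_0$ and $n>N$. In particular, $\gamma(u_n)=0$ for $\gamma\in\partial p_k(x)$ and $n>N$.
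\item Let $y\in X_0\setminus\{0\}$. Then $p_k(y)>q(y)$ if $k\leq m(y)$, and $p_k(y)=q(y)$ if $k>m(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The number $r_{k,j}(u_n)$ is $0$ for $j<n$, is $1$ for $j=n$, and is at most $1+1/j$ for $j>n$. Moreover, $p_k(y+tu_n)\geq s_n(y)+|h_n(y)+t|$ for $n\geq k$.

(ii) Choose $N\geq k$ and $t_0>0$ with $\sup_{j>N}r_{k,j}(x)+5t_0<p_k(x)$. Let $n>N$ and $|t|\leq t_0$. Then $r_{k,j}(x+tu_n)$ equals $r_{k,j}(x)$ for $j\leq N$ and is less than $p_k(x)$ for $j>N$.

(iii) Let $m=m(y)$. If $k\leq m\leq n$, then $r_{k,n}(y)\geq(1-2^{-n})q(y)+|f_m(y)|/n$, which exceeds $q(y)$ for large $n$. If $n\geq k>m$, then $r_{k,n}(y)=s_n(y)$.
\end{proof}

\begin{lemma}\label{l:flat}
Let $y\in X_0\setminus\{0\}$ and $m=m(y)$. Let $\gamma_k\in\partial p_k(y)$ for $k\leq m$, let $g\in\partial q(y)$, and put $\gamma=\sum_{k\leq m}2^{-k}\gamma_k+2^{-m}g$. Then $\gamma\in\partial p(y)$ and the pair $(y,\gamma)$ is flat.
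\end{lemma}

\begin{proof}
By Lemma~\ref{l:pk}(iii), $g\in\partial p_k(y)$ for $k>m$, so $\gamma\in\partial p(y)$. By Lemma~\ref{l:pk}(ii), there is $t>0$ such that, for all large $n$ and all $k\leq m$, we have $p_k(y+tu_n)=p_k(y)$ and $\gamma_k(u_n)=0$. Lemma~\ref{l:pk}(i) then gives
\[
\limsup_np(y+tu_n)\leq p(y)+2^{-m}t .
\]
By the same lemma and Fatou's lemma, for every $w\in X$,
\[
\liminf_np(w+tu_n)\geq\sum_{k\leq m}2^{-k}\gamma_k(w)+2^{-m}(q(w)+t)\geq\gamma(w)+2^{-m}t .
\]
So the sequence $\{tu_n\}_n$ and $c=2^{-m}t$ witness flatness.
\end{proof}

\begin{lemma}\label{l:star}
The norm $p$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Fix $k$. Each $r_{k,n}$ is the maximum of the moduli of finitely many elements of $\spn\{\phi_i\}_i$. Listing these for $n=k,k+1,\dots$, we obtain a sequence $\{\psi_j\}_j\subset\spn\{\phi_i\}_i$ with
\[
p_k(x)=\sup_j|\psi_j(x)|,\qquad\limsup_j|\psi_j(x)|\leq q(x)\qquad(x\in X).
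\]
Thus $(X,p_k)$ embeds isometrically into $\ell_\infty$. Use the Hahn--Banach theorem and the decomposition $\ell_\infty^*=\ell_1\oplus_1c_0^\perp$. They show that each element of $D_{p_k}$ has the form $\sum_j\mu_j\psi_j+g$ with $\sum_j|\mu_j|+q^*(g)\leq1$. Hence
\[
p_k(z)=\max\Big\{q(z),\ \sup_j|z(\psi_j)|\Big\}\qquad(z\in X^{**}).
\]

Now let $w$, $z$, $\lambda$ satisfy the hypotheses of $(*)$. Then $z(\phi_i)=\lambda\phi_i(w)$ for all $i$. By Lemma~\ref{l:average}(ii), $p_k(w+z)=p_k(w)+p_k(z)$ for every $k$, that is,
\[
\max\{q(w+z),(1+\lambda)p_k(w)\}=p_k(w)+\max\{q(z),\lambda p_k(w)\}.
\]
Since $\bigcup_nF_n$ is $1$-norming for $q$ on $X$, we have $q(z)\geq\lambda q(w)$ and $q(w+z)\geq(1+\lambda)q(w)$. So letting $k\to\infty$ gives $q(w+z)=q(w)+q(z)$.

If $z\neq0$, it follows that $q\big(w/q(w)+z/q(z)\big)=2$. Take a net $\{z_\alpha\}_\alpha$ in the $q$-unit ball of $X$ converging weak$^*$ to $z/q(z)$. Then $q(w/q(w)+z_\alpha)\to2$, so $z_\alpha\to w/q(w)$ in norm because $q$ is LUR. In all cases $z$ is a multiple of $w$, and $Tz=\lambda Tw$ gives $z=\lambda w$.
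\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Let $|\cdot|$ be the norm \eqref{eq:norm} associated with $p$ and $T$. By Lemmas~\ref{l:average} and~\ref{l:star} and Proposition~\ref{p:smooth}, it is G\^ateaux smooth and almost LUR.

The set $X_0+\R\,v(D)$ is $\sigma$-compact, so its complement is dense in $X$. Fix $x$ in this complement and write $\beta=\beta_x$. Note that $x'\notin X_0$. By Proposition~\ref{p:transfer}, it suffices to find points $x_j\neq0$ such that $x_j\to x$ and the pairs $(x_j',\beta_{x_j})$ are flat.

\smallskip
\noindent\textbf{Step 1: approximating $(x',\beta)$ by flat pairs.} We argue as in the Br\o ndsted--Rockafellar theorem \cite{BR}. Choose $z_j\in X_j$ with $z_j\to x'$. Then $\epsilon_j:=p(z_j)-\beta(z_j)\to0$. Put $\delta_j=\sqrt{\epsilon_j}+1/j$ and let $y_j$ minimize the coercive convex function
\[
y\mapsto p(y)-\beta(y)+\delta_jp(y-z_j)
\]
on $X_j$. Then $\delta_jp(y_j-z_j)\leq\epsilon_j$, so $y_j\to x'$, and we may assume that $y_j\neq0$. The subdifferential sum rule in $X_j$ and the Hahn--Banach theorem provide $\tilde\gamma_j\in\partial p(y_j)$ with $|\tilde\gamma_j-\beta|\leq\delta_jp$ on $X_j$. In particular, $\tilde\gamma_j\to\beta$ weak$^*$.

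By Lemma~\ref{l:average}(ii), $\tilde\gamma_j=\sum_k2^{-k}\gamma_{j,k}$ with $\gamma_{j,k}\in\partial p_k(y_j)$. Replace all $\gamma_{j,k}$ with $k>m(y_j)$ by a single element of $\partial q(y_j)$, and call the resulting sum $\gamma_j$. The pair $(y_j,\gamma_j)$ is flat by Lemma~\ref{l:flat}, and $q^*(\gamma_j-\tilde\gamma_j)\leq6\cdot2^{-m(y_j)}$. Since $y_j\to x'\notin X_0$, we have $m(y_j)\to\infty$. Hence $\gamma_j\to\beta$ weak$^*$.

\smallskip
\noindent\textbf{Step 2: returning to $x$.} The map $\tau\mapsto\rho(y_j+\tau v(\gamma_j))$ is $\frac12$-Lipschitz on $[0,\infty)$, so it has a fixed point $\tau_j$, which is positive since $y_j\neq0$. Put $x_j=y_j+\tau_jv(\gamma_j)$. Then $\rho(x_j)=\tau_j$ and $y_j=x_j-\rho(x_j)v(\gamma_j)$. By Lemma~\ref{l:minmax}, $\beta_{x_j}=\gamma_j$ and $x_j'=y_j$. Finally, since $x=x'+\rho(x)v(\beta)$,
\[
|\tau_j-\rho(x)|\leq\rho(x_j-x)\leq\rho(y_j-x')+\tfrac12|\tau_j-\rho(x)|+\rho(x)\,\rho\big(v(\gamma_j)-v(\beta)\big).
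\]
So $\tau_j\to\rho(x)$, and therefore $x_j\to x$.
\end{proof}

\subsection{Norms without LUR points}

\begin{proof}[Proof of Theorem~\ref{th:B}]
If $X$ contains $c_0$ or $\ell_1$, then $X^*$ has a quotient isomorphic to $\ell_1$ or $\ell_\infty$. Lifting an $\ell_1$-sequence from this quotient shows that $X^*$ contains $\ell_1$.

Assume that $X^*$ contains $\ell_1$ and let $q$ be an equivalent LUR norm on $X$. By Theorem~\ref{th:known}(iii) there is a surjective operator $\pi\colon X\to c_0$, which we write as $\pi x=(h_i(x))_i$. After multiplying $\pi$ by a constant, each $b\in c_0$ has a preimage $u$ with $q(u)\leq\|b\|_\infty/2$.

Split $\N$ into infinite sets $N_0,N_1,N_2,\dots$. Choose $g_i\in D_q$ so that, for each $k$, the sequence $\{g_i\}_{i\in N_k}$ lists a countable $1$-norming set with infinitely many repetitions. Put $\phi_i=g_i+h_i$ and $M=\sup_iq^*(\phi_i)<\infty$, and define
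\[
p_k=\sup_{i\in N_k}|\phi_i|,\qquad p=\sum_{k\geq1}2^{-k}p_k,\qquad Tx=\big(2^{-i}\phi_i(x)\big)_{i\in N_0}.
\]
Since $h_i\to0$ pointwise and $\min N_k\to\infty$, we have $q\leq p_k\leq Mq$ for $k\geq0$, and $p_k\to q$ pointwise. In particular, the compact operator $T$ is injective. By Lemma~\ref{l:average} and Proposition~\ref{p:smooth}, the norm \eqref{eq:norm} associated with $p$ and $T$ is G\^ateaux smooth and ALUR. By Proposition~\ref{p:transfer}, it remains to prove that every pair $(w,\beta)$ with $w\neq0$ and $\beta\in\partial p(w)$ is flat.

Put $\sigma_i=0$ for $i\in N_0$. For $i\notin N_0$ choose $\sigma_i\in\{-1,1\}$ with $\sigma_i\phi_i(w)\geq0$. We claim that for each $n$ there is $u_n\in X$ with
\begin{equation}\label{eq:un}
q(u_n)\leq1,\qquad\phi_i(u_n)=\sigma_i\ \ (i\leq n),\qquad|\phi_i(u_n)|\leq1\ \ (i\in\N).
\end{equation}
Start with $b^1=(\sigma_1,\dots,\sigma_n,0,\dots)$. Given $b^j$, take $y^j$ with $\pi y^j=b^j$ and $q(y^j)\leq\|b^j\|_\infty/2$, and put
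\[
b^{j+1}=-\big(g_1(y^j),\dots,g_n(y^j),0,\dots\big).
\]
Then $q(y^j)\leq2^{-j}$, so $u_n=\sum_jy^j$ satisfies $q(u_n)\leq1$. For $i\leq n$ we get $\phi_i(u_n)=\sum_j(b^j_i-b^{j+1}_i)=\sigma_i$. For $i>n$ we get $h_i(u_n)=0$, so $|\phi_i(u_n)|\leq1$. This proves the claim.

By \eqref{eq:un}, $Tu_n\to0$ and $p(u_n)\leq1$, so $p(w+u_n)\leq p(w)+1$. Consider the sublinear function
\[
p^+(y)=\sum_{k\geq1}2^{-k}\sup_{i\in N_k}\sigma_i\phi_i(y).
\]
For $k\geq1$, $i\in N_k$ and $n\geq i$ we have $p_k(y+u_n)\geq\sigma_i\phi_i(y)+1$. Hence
\[
\liminf_np(y+u_n)\geq p^+(y)+1\qquad(y\in X).
\]
In particular $p(u_n)\to1$. So $(w,\beta)$ is flat, with $c=1$, once we know that $\beta\leq p^+$.

If $q(y-w)<q(w)/(M+1)$, then for $k\geq1$
\[
\sup_{i\in N_k}\big(-\sigma_i\phi_i(y)\big)\leq Mq(y-w)<q(y)\leq p_k(y).
\]
Thus $p^+=p$ near $w$. For $y\in X$ and small $t>0$ it follows that
\[
p(w)+t\beta(y)=\beta(w+ty)\leq p(w+ty)=p^+(w+ty)\leq p(w)+tp^+(y),
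\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:D}]
\textbf{A rotund norm.} In the notation of Subsection~\ref{ss:dense}, consider the norm $p_1+\|T\cdot\|_2$. It is rotund because $T$ is injective. Let $x\neq0$. If $p_1(x)>q(x)$, Lemma~\ref{l:pk}(ii) gives $t>0$ such that $p_1(x+tu_n)=p_1(x)$ and $p_1(2x+tu_n)=2p_1(x)$ for large $n$. If $p_1(x)=q(x)$, take $t=1$. Then Lemma~\ref{l:pk}(i) gives
\[
\limsup_np_1(x+u_n)\leq p_1(x)+1,\qquad\liminf_np_1(2x+u_n)\geq2p_1(x)+1 .
\]
In both cases $p_1(x)+p_1(x+tu_n)-p_1(2x+tu_n)\to0$. Since $Tu_n\to0$, the same holds for $p_1+\|T\cdot\|_2$, and Lemma~\ref{l:notLUR} applies.

\smallskip
\noindent\textbf{A G\^ateaux smooth norm.} We start from a ball spanned by a separated set, as in Schachermayer's renorming \cite{Sch}. Let $V$ be a maximal symmetric $\frac12$-separated subset of $S_X$ and let $C$ be its closed convex hull. By maximality, $\sup f(V)\geq\|f\|/2$ for all $f\in X^*$, so $C$ is the unit ball of an equivalent norm $p$. Let $K$ be the image of $B_{\ell_2}$ under a compact operator $R\colon\ell_2\to X$ with dense range. The norm $\|\cdot\|_1$ with unit ball $C+K$ has the rotund dual norm $p^*(f)+\|R^*f\|_2$. Hence it is G\^ateaux smooth.

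Suppose that $x=c+k$, with $c\in C$ and $k\in K$, is an LUR point of $\|\cdot\|_1$, and let $f$ be its supporting functional. Then $f$ strongly exposes $x$ in $C+K$, hence $c$ in $C$. As $V$ is closed and $\sup f(V)=f(c)$, we get $c\in V$.

Take a weak$^*$ null sequence $\{h_n\}_n\subset X^*$ with $p^*(h_n)=1$ and $h_n(c)=0$. Let $t_n$ be the largest $t\geq0$ with $p^*(f+th_n)=f(c)$, and put $f_n=f+t_nh_n$. Since $t_n\leq2p^*(f)$, we have $f_n\to f$ weak$^*$. Thus $\|R^*f_n\|_2\to\|R^*f\|_2$, so $\|f_n\|_1^*\to1$.

For $t>t_n$, the supremum of $f+th_n$ on $V\setminus\{c\}$ exceeds $f(c)$. Letting $t\downarrow t_n$, we find $c_n\in V\setminus\{c\}$ with $f_n(c_n)\to f(c)$. Then $x_n=c_n+k$ belongs to $C+K$ and $f_n(x+x_n)\to2$. Hence $\|x+x_n\|_1\to2$, although $\|x-x_n\|\geq1/2$. This is a contradiction.
\end{proof}

\subsection{Reflexive spaces}\label{ss:reflexive}

\begin{proof}[Proof of Theorem~\ref{th:C}]
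For $x\in S_X$ let $J(x)$ be the unique supporting functional at $x$. Let $E$ be the set of strongly exposed points of $B_X$.

We first note that $E$ is the set of those $x\in S_X$ at which the identity map of $B_X$ is weak-to-norm continuous. Strongly exposed points clearly have this property. Conversely, if $x_n\in B_X$ and $J(x)(x_n)\to1$, then $x_n\to x$ weakly by weak compactness and rotundity; continuity at $x$ makes the convergence strong. It follows that $E$ is a $G_\delta$ subset of $S_X$, hence a Baire space, and that $E=S_X$ if the norm is ALUR.

For $\epsilon>0$, let $O_\epsilon$ be the set of $x\in S_X$ such that, for some $\alpha>0$, the slice $\{g\in B_{X^*}:g(x)>1-\alpha\}$ has diameter less than $\epsilon$. This set is open in $S_X$. We claim that $E\cap O_\epsilon$ is dense in $E$.

Let $W$ be an open set meeting $E$ and put $A=J(W\cap E)$. By Theorem~\ref{th:known}(ii), there is a weakly open set $V\subset X^*$ such that $A\cap V$ is nonempty and has diameter less than $\epsilon/8$. Choose $x\in W\cap E$ with $f:=J(x)\in V$. We show that $x\in O_\epsilon$.

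Otherwise, there are $g_n\in B_{X^*}$ with $g_n(x)\to1$ and $\|g_n-f\|\geq\epsilon/3$. By G\^ateaux smoothness, $g_n\to f$ weakly. Since $\|f+g_n\|\to2$, Theorem~\ref{th:known}(ii) provides $x_n\in E$ with
\[
\Big\|J(x_n)-\frac{f+g_n}2\Big\|\to0 .
\]
Evaluating at $x_n$ gives $f(x_n)+g_n(x_n)\to2$, so $f(x_n)\to1$. As $f$ strongly exposes $x$, we get $x_n\to x$. Moreover, $J(x_n)\to f$ weakly. So $J(x_n)\in A\cap V$ for large $n$. But
\[
\liminf_n\|J(x_n)-f\|=\tfrac12\liminf_n\|g_n-f\|\geq\epsilon/6,
\]
which contradicts the choice of $V$. The claim is proved.

By the Baire theorem, $E\cap\bigcap_nO_{1/n}$ is a dense $G_\delta$ subset of $E$. Its points are strongly exposed and, by the \v Smulyan Lemma, Fr\'echet smooth. They are LUR points by Lemma~\ref{l:LUR}(i). The assertion on the convex hull follows from Theorem~\ref{th:known}(ii).
\end{proof}

\section{Consequences and final remarks}\label{sec:cons}

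For an ALUR norm, the Kadec property makes every weakly LUR point an LUR point. So Theorems~\ref{th:A} and~\ref{th:B} remain true with weakly LUR points in place of LUR points.

The lifting argument of \cite[Section~4]{DS} carries the density of non-LUR points over to nonseparable spaces.

\begin{corollary}
Suppose that $X$ has an LUR G\^ateaux smooth norm and a complemented infinite-dimensional separable subspace. Then $X$ admits an equivalent G\^ateaux smooth ALUR norm whose non-LUR points are dense in the unit sphere. This applies to all weakly countably determined spaces, in particular to all reflexive spaces.
\end{corollary}

\begin{proof}
Write $X=Y\oplus Z$ with $Y$ separable and infinite-dimensional. Give $Y$ the norm of Theorem~\ref{th:A}, keep the given norm on $Z$, and form the $\ell_2$-sum. Rotundity, G\^ateaux smoothness and the Kadec property pass to this sum. Suppose that $y\neq0$ and that $y/|y|$ is not an LUR point of $Y$. Take $y_n\in Y$ with $|y_n|=|y|$, $|y+y_n|\to2|y|$ and $y_n\not\to y$. For each $z\in Z$, the sequence $\{y_n+z\}_n$ shows that the normalization of $y+z$ is not an LUR point. Such vectors $y+z$ are dense in $X$. For the last assertion see \cite[Section~4]{DS}.
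\end{proof}

\begin{corollary}
Let $X$ be a separable Banach space isomorphic to a Banach lattice, for instance a space with an unconditional basis. The following are equivalent:
\begin{enumerate}
\item $X$ is not reflexive;
\item $X$ admits an equivalent G\^ateaux smooth ALUR norm without LUR points;
\item $X$ admits an equivalent G\^ateaux smooth rotund norm without LUR points.
\end{enumerate}
\end{corollary}

\begin{proof}
A non-reflexive Banach lattice contains $c_0$ or $\ell_1$ \cite[Theorem~1.c.5]{LT2}, so (i) implies (ii) by Theorem~\ref{th:B}. Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{th:C}.
\end{proof}

The operation of Subsection~\ref{ss:smooth} has one more application. Recall that a norm on a separable space is \emph{octahedral} if and only if there is a sequence $\{u_n\}_n$ with $\|x+u_n\|\to\|x\|+1$ for every $x$. By a theorem of Godefroy \cite{Go}, a space has an equivalent octahedral norm exactly when it contains $\ell_1$. Cobollo and H\'ajek \cite{CH} obtained G\^ateaux smooth octahedral norms on G\^ateaux smooth spaces containing a complemented copy of $\ell_1$, and suggested that complementation should be unnecessary. We confirm this in the separable case.

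\begin{proposition}
Every separable Banach space containing $\ell_1$ admits an equivalent norm that is octahedral, rotund and G\^ateaux smooth.
\end{proposition}

\begin{proof}
Let $p$ be an equivalent octahedral norm, witnessed by $\{w_n\}_n$. Then $p(x+tw_n)\to p(x)+|t|$ for all $x$ and $t$. Let $T\colon X\to\ell_2$ be compact and injective. After passing to a subsequence, $\{Tw_n\}_n$ converges. Let $\{x_i\}_i$ be dense in $X$. Choose $m_n>n$ so that $u_n=(w_n-w_{m_n})/2$ satisfies
\[
p(x_i+u_n)\geq p(x_i+w_n/2)+1/2-1/n\qquad(i\leq n).
\]
Then $Tu_n\to0$, and $p(x+u_n)\to p(x)+1$ uniformly for $x$ in compact sets. Since $v(D)$ is compact, for each $x$ we get $U(x+u_n,\gamma)\to U(x,\gamma)+1$ uniformly in $\gamma\in D$. By Lemma~\ref{l:minmax}, the norm \eqref{eq:norm} satisfies $|x+u_n|\to|x|+1$. It is rotund and G\^ateaux smooth by Proposition~\ref{p:smooth}(i).
\end{proof}

Theorems~\ref{th:B} and~\ref{th:C} leave the following question open. We do not know the answer even for the James space.

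\begin{problem}
Does every non-reflexive separable Banach space admit an equivalent rotund G\^ateaux smooth norm without LUR points?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BHLT} P.~Bandyopadhyay, D.~Huang, B.-L.~Lin and S.L.~Troyanski, \emph{Some generalizations of locally uniform rotundity}, J. Math. Anal. Appl. \textbf{252} (2000), 906--916.

\bibitem{Bo} R.D.~Bourgin, \emph{Geometric aspects of convex sets with the Radon--Nikod\'ym property}, Lecture Notes in Math. 993, Springer, 1983.

\bibitem{BR} A.~Br\o ndsted and R.T.~Rockafellar, \emph{On the subdifferentiability of convex functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 605--611.

\bibitem{CH} Ch.~Cobollo and P.~H\'ajek, \emph{Octahedrality and G\^ateaux smoothness}, arXiv:2408.03737.

\bibitem{DPS} C.A.~De~Bernardi, A.~Preti and J.~Somaglia, \emph{A note on smooth rotund norms which are not midpoint locally uniformly rotund}, J. Math. Anal. Appl. \textbf{550} (2025), 129544.

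\bibitem{DS} C.A.~De~Bernardi and J.~Somaglia, \emph{Rotund G\^ateaux smooth norms which are not locally uniformly rotund}, arXiv:2303.01833.

\bibitem{DS2} C.A.~De~Bernardi and J.~Somaglia, \emph{Some remarks on almost locally uniformly rotund points}, arXiv:2504.04848.

\bibitem{DGZ} R.~Deville, G.~Godefroy and V.~Zizler, \emph{Smoothness and renormings in Banach spaces}, Longman, 1993.

\bibitem{DK} S.~Draga and T.~Kania, \emph{Weakly LUR norms and the Schur property}, arXiv:2609.07935.

\bibitem{Go} G.~Godefroy, \emph{Metric characterization of first Baire class linear forms and octahedral norms}, Studia Math. \textbf{95} (1989), 1--15.

\bibitem{GMZ} A.J.~Guirao, V.~Montesinos and V.~Zizler, \emph{Renormings in Banach spaces. A toolbox}, Birkh\"auser, 2022.

\bibitem{JR} W.B.~Johnson and H.P.~Rosenthal, \emph{On $w^*$-basic sequences and their applications to the study of Banach spaces}, Studia Math. \textbf{43} (1972), 77--92.

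\bibitem{Klee} V.~Klee, \emph{Some new results on smoothness and rotundity in normed linear spaces}, Math. Ann. \textbf{139} (1959), 51--63.

\bibitem{LLT} B.-L.~Lin, P.-K.~Lin and S.L.~Troyanski, \emph{Some geometric and topological properties of the unit sphere in a Banach space}, Math. Ann. \textbf{274} (1986), 613--616.

\bibitem{LT1} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces I}, Springer, 1977.

\bibitem{LT2} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{Mo} P.~Morris, \emph{Disappearance of extreme points}, Proc. Amer. Math. Soc. \textbf{88} (1983), 244--246.

\bibitem{Pa} J.R.~Partington, \emph{Norm attaining operators}, Israel J. Math. \textbf{43} (1982), 273--276.

\bibitem{Sch} W.~Schachermayer, \emph{Norm attaining operators and renormings of Banach spaces}, Israel J. Math. \textbf{44} (1983), 201--212.

\bibitem{Tr} S.~Troyanski, \emph{On a property of the norm which is close to local uniform rotundity}, Math. Ann. \textbf{271} (1985), 305--314.

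\bibitem{Va} J.~Vanderwerff, \emph{Fr\'echet differentiable norms on spaces of countable dimension}, Arch. Math. \textbf{58} (1992), 471--476.

\end{thebibliography}

\end{document}
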